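\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\A{\mathbf A}\def\B{\mathbf B}\def\C{\mathbf C}\def\D{\mathbf D}
\def\E{\mathbf E}\def\F{\mathbf F}\def\G{\mathbf G}\def\bH{\mathbf H}
\def\I{\mathbf I}\def\J{\mathbf J}\def\bL{\mathbf L}\def\M{\mathbf M}
\def\N{\mathbf N}\def\bO{\mathbf O}\def\bP{\mathbf P}\def\Q{\mathbf Q}
\def\bS{\mathbf S}\def\U{\mathbf U}\def\V{\mathbf V}\def\W{\mathbf W}
\def\X{\mathbf X}\def\Y{\mathbf Y}\def\Z{\mathbf Z}
\def\bGa{\bm\Gamma}\def\bOm{\bm\Omega}\def\bPi{\bm\Pi}\def\bTh{\bm\Theta}
\def\bXi{\bm\Xi}\def\bSi{\bm\Sigma}\def\bPh{\bm\Phi}\def\be{\bm\epsilon}
\def\bu{\mathbf u}\def\bw{\mathbf w}\def\bx{\mathbf x}
\def\cI{\mathcal I}\def\cM{\mathcal M}\def\cR{\mathcal R}\def\cT{\mathcal T}
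\def\cG{\mathcal G}\def\cU{\mathcal U}\def\cN{\mathcal N}
\def\EE{\mathbb E}\def\PP{\mathbb P}\def\RR{\mathbb R}
\def\tr{\operatorname{tr}}\def\diag{\operatorname{diag}}\def\Var{\operatorname{Var}}
\def\wh{\widehat}\def\wt{\widetilde}\def\dmk{d_{\text{-}k}}

\title{An Optimal Test of Kronecker Product Structure\\ in Tensor Factor Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We test whether the loading space of a factor model for a tensor time series is a
Kronecker product. The test of Cen and Lam for this problem is supported by a null
result on residual exceedance frequencies. We construct a statistic that is
asymptotically standard normal under the null and determine its whole power
function. With $d$ entries per tensor and $T$ observations, it detects a squared
distance of order $\sqrt d/T$ from the null. This rate is minimax optimal, and so is
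the constant for heteroskedastic Gaussian noise that is serially uncorrelated or
suitably prewhitened. The size result needs neither of the rate assumptions of Cen
and Lam. Only four moments and summable serial dependence are required, the modes
may be arbitrarily unbalanced, and factors may be as weak as $1+\sqrt{d/T}$, up to
logarithms. Weak factors in the noise add a second term to the detection boundary,
which we determine up to one logarithm.
\end{abstract}

\section{Introduction}
Tucker-decomposition factor models are a standard way to reduce the dimension of
matrix and tensor time series \citep{Wang2019,Chen2022}. Their economy comes from a
restriction. For a matrix series, the model $\Y_t=\A_1\F_t\A_2'+\E_t$ says that
\[
\operatorname{vec}(\Y_t)=(\A_2\otimes\A_1)\operatorname{vec}(\F_t)+\operatorname{vec}(\E_t),
\]
whereas a vector factor model allows any loading matrix $\A$ in place of
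$\A_2\otimes\A_1$. \citet{He2023} test the matrix model against one-way factor models,
and point out that testing the Kronecker form of $\A$ is a separate problem. Tests for
Kronecker covariance matrices, such as that of \citet{Gugg2023}, address a different
hypothesis.

The closest work is \citet{CenLam2025}, henceforth CL, who give the only test of
this restriction known to us. Their labels are quoted from the arXiv version of
January 2025; the journal version also treats Khatri--Rao structure. They compare
residuals from restricted and unrestricted fits. Their Theorems~2 and~3 state that
under the null these residuals have the same limit, so that an empirical exceedance
frequency is asymptotically at most $\alpha$. The rejection probability of their rule
is not derived under either hypothesis. In their Table~1, the nominal $5\%$ rule
rejects a true null in $8\%$ to $16.4\%$ of runs for matrices, and never for tensors
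of order three or four. For order $K$, their rate assumption (R1) also forces the
largest eigenvalue of $\A'\A$ to exceed $d^{1-1/(2K)}$ in order.

This paper makes three contributions. Let $\Delta$ be the distance of $\A$ from the
null, defined in \eqref{eq:Delta}, and let $\lambda$ be the smallest eigenvalue of
$\A'\A$. First, we give a test with rejection probability
\[
\Phi(T\Delta^2/\nu-z_\alpha)+o(1),\qquad \nu\asymp\sqrt d,
\]
under null, local and distant alternatives alike (Theorem~\ref{thm:power}). In the
model of CL its size tends to $\alpha$ with both of their rate assumptions removed
(Corollary~\ref{cor:CL}). Second, we show that this power is optimal in rate and, for
Gaussian noise, in the constant (Theorem~\ref{thm:lower}(a) and
Remark~\ref{rem:white}). Third, we cover all strengths
$\lambda\gtrsim(1+\sqrt{d/T})\log^4d$. In this range, if the noise contains weak
factors with loadings of norm at most $b$, the detection boundary for $\Delta^2$ is
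$\sqrt d/T+b^4/\lambda$, up to a logarithm in the second term.

The statistic is a sum of trailing eigenvalues, as in classical rank tests
\citep{Robin2000}. Its noise bias is of order $d$ and its standard deviation is of
order $\sqrt d$, so long-run variances must be estimated with almost no bias. We
obtain estimates that are exactly unbiased for every stationary noise, using the
Toeplitz form of the autocovariance matrix. Several ingredients are borrowed:
covariance differencing \citep{Prasad1988}, unbiased quadratic estimation of variances
\citep{Rao1970}, correction of a Gram matrix for heteroskedasticity \citep{Zhang2022},
relative perturbation bounds \citep{Eisenstat1995} and ridge leverage scores
\citep{Cohen2017}. The lower bounds use the mixture methods of \citet{Ingster2003} and
\citet{Laurent2012}, and a spiked-model calculation in the spirit of
\citet{Onatski2013}.

Section~\ref{sec:notation} sets up notation and the distance.
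Section~\ref{sec:model} describes the model and the test.
Section~\ref{sec:theory} contains the assumptions and results, and the Appendix
contains all proofs.

\section{Notations and Distance to Kronecker Structure}\label{sec:notation}
\subsection{Notations}
The order $K\ge2$ and the number of factors $r$ are fixed. Modes are labelled so that
$d_1=\max_kd_k$. Put $d=\prod_kd_k$, $\dmk=d/d_k$ and $\ell=\log d$. Limits are taken
as $T,d_1,\dots,d_K\to\infty$, and $c,C$ are positive constants. We write $\|\cdot\|$
and $\|\cdot\|_F$ for the spectral and Frobenius norms, $\langle\cdot,\cdot\rangle$
for the trace inner product, and $\lambda_j,\sigma_j$ for eigenvalues and singular
values in decreasing order. The $i$-th row of $\M$, as a column vector, is
$\M_{i\cdot}$, and $\M_{\cI}$ consists of the rows in $\cI$. Projectors are
orthogonal, and $\bP^\perp=\I-\bP$. The standard normal distribution function is
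$\Phi$, and $\Phi(z_\alpha)=1-\alpha$. For symmetric $\M$,
\[
\tau_\rho(\M):=\sum_{j>\rho}\lambda_j(\M)=\min_{\operatorname{rank}\bP=\rho}\tr(\bP^\perp\M).
\]

\subsection{The distance}
For mode $k$, write a coordinate $i\in[d]$ as $(h,h')\in[d_k]\times[\dmk]$. The
mode-$k$ unfolding $\bS_{(k)}$ of $\bS\in\RR^{d\times r}$ is the $d_k\times r\dmk$
matrix with $S_{(h,h'),j}$ in row $h$ and column $(h',j)$. Let $\cR$ be the set of
tuples $\pi=(\pi_1,\dots,\pi_K)$ of positive integers with product $r$. Define
\begin{equation}\label{eq:Delta}
\delta_{k,\rho}(\bS):=\tau_\rho(\bS_{(k)}\bS_{(k)}'),\qquad
\Delta^2(\bS):=\min_{\pi\in\cR}\max_{k\in[K]}\delta_{k,\pi_k}(\bS).
\end{equation}
Since $\delta_{k,\rho}^{1/2}$ is the Frobenius distance from $\bS_{(k)}$ to the
matrices of rank at most $\rho$, the map $\Delta(\cdot)$ is $1$-Lipschitz. For
$\bP=\bP_K\otimes\dots\otimes\bP_1$, the projectors on different modes commute, which
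gives the familiar bounds \citep{DeLathauwer2000}
\begin{equation}\label{eq:hosvd}
\max_k\|\bP_k^\perp\bS_{(k)}\|_F^2\le\|\bP^\perp\bS\|_F^2\le\sum_k\|\bP_k^\perp\bS_{(k)}\|_F^2 .
\end{equation}
Let $\Delta_F(\bS)$ be the minimum of $\|\bP^\perp\bS\|_F$ over all such $\bP$ of rank
$r$. Then $\Delta^2\le\Delta_F^2\le K\Delta^2$. In particular, a matrix of rank $r$ has
$\Delta=0$ exactly when its column space is a Kronecker product of subspaces.

\section{Factor Model and a Test of its Kronecker Product Structure}\label{sec:model}
\subsection{Model and hypotheses}
We observe tensors $\mathcal Y_t\in\RR^{d_1\times\dots\times d_K}$, $t\in[T]$, with
\begin{equation}\label{eq:model}
\operatorname{vec}(\mathcal Y_t)=\A\mathbf f_t+\B\mathbf g_t+(\epsilon_{it})_{i\in[d]},
\qquad\text{that is,}\qquad \Y=\A\F'+\B\G'+\E\in\RR^{d\times T}.
\end{equation}
Here $\A$ has rank $r$, which is known as in CL, and $\mathbf f_t$ has identity
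covariance. The term $\B\mathbf g_t$ is the cross-correlated part of the noise. Put
$\lambda=\lambda_r(\A'\A)$, $b=\|\B\|_F$ and $\Delta=\Delta(\A)$. We test
\[
H_0:\Delta=0\qquad\text{against}\qquad H_1:\Delta>0 .
\]
Thus $H_0$ says that $\{\mathcal Y_t\}$ follows a Tucker-decomposition factor model
whose unknown mode ranks have product $r$. It contains the null of CL and allows
correlated core factors. Each reshaped factor model of CL is a case of
\eqref{eq:model}, so no set of suspect modes has to be specified.

\subsection{Constructing the test statistic}
\paragraph{Step 1: splitting.}
Assign each of the $d_1$ mode-$1$ slices to a pilot sample, independently with
probability $\eta=1/\ell$. Let $\cI$ be the pilot coordinates and $\cM$ the others.
The latter again form a tensor, with a slightly smaller first dimension.

\paragraph{Step 2: factors.}
Let $\J$ be the $T\times T$ time-reversal matrix, and $\cT$ the space of symmetric
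$T\times T$ Toeplitz matrices. Since $\J\bTh\J=\bTh$ on $\cT$, stationary noise
cancels in expectation from
\[
\bH:=\Y_\cI'\Y_\cI-\J\Y_\cI'\Y_\cI\J .
\]
Let $\wh\F$ hold the $r$ leading orthonormal eigenvectors of $\bH$, and let $\bPi$ be
the projector onto the column space of $[\wh\F,\J\wh\F]$. With
$m=\lceil T/\log T\rceil$, let $\U=[\bu_1,\dots,\bu_r]$ be the Frobenius projection of
$\wh\F$ onto the closed convex set
\[
\cU:=\Big\{\U\in\RR^{T\times r}:\ \U_{t\cdot}=\mathbf 0\text{ for }t>T-m,\quad
\max_{h\in[T]}\Big\|\sum_t\U_{t\cdot}e^{2\pi\mathrm iht/T}\Big\|\le\log T\Big\}.
\]
Put $\X:=\Y_\cM\U$.

\paragraph{Step 3: noise covariances.}
Let $\bu^{[h]}$ be $\bu$ shifted down by $h$ places. For $j,l\in[r]$, set
\[
\overline\W_{jl}:=\frac1{2m}\sum_{h=1}^m\big(\bu_j^{[h]}\bu_l^{[h]\prime}+\bu_l^{[h]}\bu_j^{[h]\prime}\big),
\qquad \W_{jl}:=\bPi^\perp(\overline\W_{jl}+\bTh_{jl})\bPi^\perp,
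\]
where $\bTh_{jl}\in\cT$ solves the system of $T$ linear equations
\begin{equation}\label{eq:unbiased}
\langle\W_{jl},\bTh\rangle=\bu_j'\bTh\bu_l\qquad\text{for all }\bTh\in\cT .
\end{equation}
For $i\in\cM$, let $\wh\bOm_i$ be the $r\times r$ matrix with entries
$\Y_{i\cdot}'\W_{jl}\Y_{i\cdot}$. It estimates the noise covariance of $\X_{i\cdot}$.
The projector removes the factors, and \eqref{eq:unbiased} makes the noise part
unbiased whatever the autocovariances are.

\paragraph{Step 4: trailing eigenvalues.}
For mode $k$, with all indices ranging over the retained tensor, define
\[
\D_k:=\diag_h\Big(\sum_{h'}\tr\wh\bOm_{(h,h')}\Big),\qquad
\D_k^*:=\operatorname{blockdiag}_{h'}\Big(\sum_h\wh\bOm_{(h,h')}\Big).
\]
Let $(\C,\wh\bXi,\wh\bXi^*)=(\X_{(k)},\D_k,\D_k^*)$ if $\X_{(k)}$ has no more rows than
columns, and $(\X_{(k)}',\D_k^*,\D_k)$ otherwise. With $\wh\V$ the $\rho$ leading right
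singular vectors of $\C$, put
\[
R_{k,\rho}:=\tau_\rho(\C\C'-\wh\bXi)+\tr(\wh\V'\wh\bXi^*\wh\V).
\]
The second term is a degrees-of-freedom correction. Finally, let
\[
\wh\Delta^2:=\frac1T\min_{\pi\in\cR}\max_{k\in[K]}R_{k,\pi_k},\qquad
\wh\nu^2:=2\sum_{i\in\cM}\|\wh\bOm_i\|_F^2 .
\]
The estimate $\wh\Delta^2$ may be negative. We reject $H_0$ if
\begin{equation}\label{eq:rule}
T\wh\Delta^2>z_\alpha\wh\nu .
\end{equation}
If a step is undefined we do not reject; this has vanishing probability.

\section{Assumptions and Theoretical Results}\label{sec:theory}
\subsection{Assumptions}
By \emph{innovations} we mean independent variables with mean zero, variance one and
uniformly bounded fourth moments. All parameters may vary with $T$ and the dimensions.
\begin{itemize}
\item[(F)] $\mathbf f_t=\sum_{w\ge0}\bm\Psi_w\bx_{t-w}$, where the $\bx_t$ are vectors
of innovations of fixed dimension, $\sum_w\|\bm\Psi_w\|\le C$ and
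$\EE\mathbf f_t\mathbf f_t'=\I_r$.
\item[(E)] $\mathbf g_t$ is a linear process of the same kind, with any covariance,
and $b\le C$. Also $\epsilon_{it}=\sum_{w\ge0}\psi_{iw}x_{i,t-w}$ with innovations
$x_{it}$ and $\sum_w|\psi_{iw}|\le C$. The processes $\mathbf f,\mathbf g,\epsilon$ are
independent.
\end{itemize}
Write $\be_i=\E_{i\cdot}$ and $\bGa_i=\EE\be_i\be_i'\in\cT$, and define
\[
\bOm_i^\circ:=T^{-1}\EE\,\F'\bGa_i\F,\qquad\nu^2:=2\sum_{i=1}^d\|\bOm_i^\circ\|_F^2 .
\]
\begin{itemize}
\item[(V)] $\nu^2\ge cd$.
\item[(L)] $\max_h\|\A_{[h]}(\A'\A)^{-1/2}\|_F^2=o(1/\ell)$, where $\A_{[h]}$ holds the
rows of $\A$ in the $h$-th mode-$1$ slice.
\item[(R)] $\lambda\ge c\,\ell^4(1+\sqrt{d/T})$ and $\log T=O(\ell)$.
\item[(B)] $b^4T\ell=o(\lambda\sqrt d)$.
\end{itemize}
Each idiosyncratic series may have its own variance and autocorrelations. Assumption
(V) rules out degenerate noise; the bound $\nu^2\le Cd$ is automatic. Assumption (L)
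says that no single slice carries much of a factor. The ratio of the strongest to the
weakest factor is unrestricted, as are the ratios of the mode dimensions. Assumption
(B) is void when $\B=\mathbf 0$, and Theorem~\ref{thm:lower}(b) explains why it is
needed otherwise.

\subsection{Main results}
\begin{theorem}\label{thm:expansion}
Let (F), (E), (V), (L) and (R) hold. Under both $H_0$ and $H_1$, $\wh\nu/\nu\to1$ in
probability and
\[
T\wh\Delta^2=(1+o_P(1))\big(\sqrt T\Delta+\xi\big)^2+\nu\,\zeta+o_P(\sqrt d),
\]
where $\zeta\to\cN(0,1)$ in distribution and $\xi^2=O_P(1+b^4T\ell/\lambda)$.
\end{theorem}

\begin{theorem}[Size and power]\label{thm:power}
Let the assumptions of Theorem~\ref{thm:expansion} hold.
\begin{itemize}
\item[(a)] If (B) holds, then along every sequence of models
\[
\PP\big(T\wh\Delta^2>z_\alpha\wh\nu\big)-\Phi\big(T\Delta^2/\nu-z_\alpha\big)\to0 .
\]
In particular, the size of \eqref{eq:rule} tends to $\alpha$.
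\item[(b)] Whether or not (B) holds, let $\kappa/(\sqrt d/T+b^4\ell/\lambda)\to\infty$.
Then $\PP(\wh\Delta^2>\kappa)$ tends to $0$ under $H_0$, and to $1$ if
$\Delta^2\ge2\kappa$.
\end{itemize}
\end{theorem}

Least squares estimation of an unrestricted $\A$ has squared error of order $d/T$ even
when the factors are observed. The test therefore detects squared departures smaller
than this error by a factor $\sqrt d$.

We now specialise to the model of CL. There $\bm\Psi_w=a_{f,w}\I_r$ and
$\psi_{iw}=\sigma_ia_{\epsilon,w}$ for fixed summable sequences, $\B$ has a fixed
number of columns with bounded $L_1$ norms, and all factor strength exponents exceed
$1/2$. We make explicit two conditions used in their proofs: the rows of the mode
loading matrices are bounded, and the noise is non-degenerate, which we take to mean
$\sum_i\sigma_i^4\ge cd$.

\begin{corollary}\label{cor:CL}
In this model, under Assumptions (F1), (L1), (L2), (E1) and (E2) of CL, apply
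\eqref{eq:rule} to the first $n=\min(T,d)$ observations. Its size tends to $\alpha$,
without their Assumptions (R1) and (R2) and with no relation between $T$ and the
dimensions. If their null assumption (L2) is replaced by (L), its power is
$\Phi(n\Delta^2/\nu-z_\alpha)+o(1)$.
\end{corollary}

\subsection{Optimality}
When $\bGa_i\succcurlyeq c\I$ for all $i$, define
\[
\bOm_i^*:=\big(T^{-1}\EE\,\F'\bGa_i^{-1}\F\big)^{-1},\qquad
\nu_*^2:=2\sum_{i=1}^d\|\bOm_i^*\|_F^2\asymp d .
\]

\begin{theorem}[Lower bounds]\label{thm:lower}\leavevmode
\begin{itemize}
\item[(a)] Let (F), (E), (L) and (R) hold at null loadings $\A_0$, and let the $\be_i$
be Gaussian with $\bGa_i\succcurlyeq c\I$. Fix $\theta>0$ and any sequence of tests
with limiting size at most $\alpha$ at $\A_0$. There are loadings $\A$ satisfying (L),
with $\lambda_r(\A'\A)/\lambda_r(\A_0'\A_0)\to1$ and $T\Delta^2(\A)/\nu_*\to\theta$, at
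which the limit superior of the power is at most $\Phi(\theta-z_\alpha)$.
\end{itemize}
In the next two parts, $r=1$ and all $f_t,g_t,\epsilon_{it}$ are independent
$\cN(0,1)$.
\begin{itemize}
\item[(b)] Let $\lambda\ge b^2>0$. There are pairs $(\A_0,\B_0)$ and $(\A_1,\B_1)$
giving the same law of $\Y$, such that $\Delta(\A_0)=0$ and
$\Delta^2(\A_1)=b^4/(16\lambda)$. Both satisfy (L), $\|\B_j\|_F\le b$ and
$\|\A_j\|_F^2\in[3\lambda/4,\lambda]$.
\item[(c)] Let $\B=\mathbf 0$ and $\lambda=o(\sqrt{d_1/T})$. For any sequence of tests
there are $\A_0,\A_1$ with entries $\pm\sqrt{\lambda/d}$, $\Delta(\A_0)=0$ and
$\Delta^2(\A_1)/\lambda\to1$, such that the rejection probability at $\A_1$ exceeds
that at $\A_0$ by at most $o(1)$. If only $\lambda=o(\sqrt{d/T})$, the same holds with
$\A_0=\mathbf 0$.
\end{itemize}
\end{theorem}

If $\bGa_i=\sigma_i^2\I$, then $\nu=\nu_*$. The test then attains the bound in (a)
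without knowing the $\sigma_i$. In general $\nu\asymp\nu_*$. Parts (a) and (b) match
the two terms in Theorem~\ref{thm:power}(b), apart from the factor $\ell$. Taking
$d_2=\dots=d_K=\lceil\log d_1\rceil$ in (c) shows that, in a result covering all
shapes, the term $\sqrt{d/T}$ in (R) can be improved only by logarithms.

\begin{remark}[Serial correlation]\label{rem:white}
The bound in (a) is also sharp in the serially correlated Gaussian model of CL, under
(R) and (B). Let $s_f,s_\epsilon$ be the spectral densities of the two filters, with
$s_\epsilon>0$ and $\sigma_i\ge c$, and let $\int$ denote the average over
frequencies. Toeplitz asymptotics \citep{Gray2006} give
\[
\nu\sim\Big(2r\sum_i\sigma_i^4\Big)^{1/2}\int s_fs_\epsilon,\qquad
\nu_*\sim\Big(2r\sum_i\sigma_i^4\Big)^{1/2}\Big/\int s_f/s_\epsilon .
\]
Applying a fixed finite filter $\phi\ne0$ to the data preserves our assumptions. It
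multiplies $\Delta^2$ by $\int|\phi|^2s_f$, and in the power function it replaces
$\int s_fs_\epsilon$ by $\int|\phi|^4s_fs_\epsilon/(\int|\phi|^2s_f)^2$. By the
Fej\'er--Riesz theorem, $|\phi|^2$ can approximate $1/s_\epsilon$ uniformly, which
brings this ratio arbitrarily close to $1/\int s_f/s_\epsilon$. The best filter depends
on $s_\epsilon$, but the size is correct for every filter.
\end{remark}

\begin{remark}[Limits of the results]
The sharp constant refers to $\Delta$. For $\Delta_F$ we obtain the same rate, with
the constant determined only within a factor $K$. Optimality is against the general
alternative; we do not claim it when some modes are known to be separable. Part (b)
concerns the class $\|\B\|_F\le b$, which is larger than the sparse class of CL. For
balanced tensors and known $\lambda$, part (c) leaves open the strengths between
$\sqrt{d_1/T}$ and $\sqrt{d/T}$. The test uses a random split, the logarithms are not
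optimised, and we have not studied finite-sample performance.
\end{remark}

\appendix
\section{Appendix: Proofs of lemmas and theorems}
\textbf{Outline.} Lemmas~\ref{lem:conc} and~\ref{lem:pert} are general tools.
Lemmas~\ref{lem:split}--\ref{lem:cov} analyse Steps 1--3. They reduce the problem to a
signal matrix observed with independent noise rows, whose covariances are accurately
estimated. Lemma~\ref{lem:clt} gives the normal limit, and Lemma~\ref{lem:rank}
expands the statistic of Step 4. Lemmas~\ref{lem:split}--\ref{lem:rank} assume the
conditions of Theorem~\ref{thm:expansion}. We freely discard events of vanishing
probability.

\subsection{Lemmas and proofs}
Call a random vector \emph{regular} if it equals $\bL\bx$, where $\bx$ is a sequence of
innovations and $\|\bL\|\le C$. Expanding in the innovations shows that a regular
$\bw$ satisfies
\begin{equation}\label{eq:reg}
\|\EE\bw\bw'\|\le C,\qquad\Var(\bw'\M\bw)\le C\|\M\|_F^2 .
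\end{equation}
By Young's inequality, $\operatorname{vec}\F$, $\operatorname{vec}\G$ and
$\operatorname{vec}\E$ are regular.

\begin{lemma}\label{lem:conc}
Let $\Z_1,\dots,\Z_p$ be independent matrices with $q$ rows, a bounded number of
columns and regular vectorisations. Then
$\|\sum_j(\Z_j\Z_j'-\EE\Z_j\Z_j')\|=O_P\{(\sqrt{pq}+q)\log2q\}$.
\end{lemma}
\begin{proof}
For independent centred symmetric $q\times q$ matrices $\M_j$, Theorem~I of
\citet{Tropp2016} gives
\[
\EE\Big\|\sum_j\M_j\Big\|^2\le C\log(2q)\Big\|\sum_j\EE\M_j^2\Big\|+C\log^2(2q)\,\EE\max_j\|\M_j\|^2 .
\]
Take $\M_j=\Z_j\Z_j'-\EE\Z_j\Z_j'$. For a unit vector $\bu$, Cauchy--Schwarz and
\eqref{eq:reg} give $\bu'\EE\M_j^2\bu\le\EE\|\Z_j\|_F^2\|\Z_j'\bu\|^2\le Cq$. Also
$\EE\max_j\|\M_j\|^2\le Cq^2+C\sum_j\Var\|\Z_j\|_F^2\le C(q^2+pq)$.
\end{proof}

\begin{lemma}\label{lem:pert}\leavevmode
\begin{itemize}
\item[(a)] Let $\M$ and $\N$ be symmetric, with $\lambda_r(\M)\ge\gamma>0$ and
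$\lambda_{r+1}(\M)\le\gamma/4$. Put $\wt\M=\D\M\D'+\N$ and
$\kappa=\|\D-\I\|+\|\N\|/\gamma$. If $\kappa\le1/10$, the projectors onto the $r$
leading eigenvectors of $\M$ and $\wt\M$ differ by at most $C\kappa$.
\item[(b)] Let $\bL\succcurlyeq0$ have rank $\rho$ and range projector $\bP_L$. For
symmetric $\N$,
$|\tau_\rho(\bL+\N)-\tr(\bP_L^\perp\N)|\le\rho\|\N\|^2/\lambda_\rho(\bL)$.
\item[(c)] If $\bS_0$ has rank $\rho$, the projectors onto the $\rho$ leading right
(or left) singular vectors of $\bS_0$ and $\C$ differ by at most
$2\|\C-\bS_0\|/\sigma_\rho(\bS_0)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The inequalities of Ostrowski and Weyl give $\lambda_{r+1}(\wt\M)\le\gamma/2$. Let
$(\mu,\bu)$ be one of the $r$ leading eigenpairs of $\M$, and $(\wt\mu,\bw)$ one of the
non-leading eigenpairs of $\wt\M$. Multiplying $\wt\M\bw=\wt\mu\bw$ by $\bu'\D^{-1}$
gives
\[
(\mu-\wt\mu)\bu'\bw=\wt\mu\,\bu'(\D^{-1}-\I)\bw-\mu\,\bu'(\D'-\I)\bw-\bu'\D^{-1}\N\bw .
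\]
Here $\max(\mu,|\wt\mu|,\gamma)\le2(\mu-\wt\mu)$. Divide by $\mu-\wt\mu$, square, and
sum over $\bw$ and $\bu$.

(b) Let $\bP$ have rank $\rho$, and put $x=\|\bP-\bP_L\|_F$. Then
$\tr(\bP^\perp\bL)\ge\lambda_\rho(\bL)x^2/2$ and
$|\tr\{(\bP-\bP_L)\N\}|\le\sqrt{2\rho}\,x\|\N\|$. Minimising over $x$ gives the lower
bound on $\tau_\rho$, and $\bP=\bP_L$ gives the upper bound.

(c) If $\bP$ is the right projector of $\C$, then
$\|\bS_0\bP^\perp\|\le\sigma_{\rho+1}(\C)+\|\C-\bS_0\|\le2\|\C-\bS_0\|$.
\end{proof}

\begin{lemma}[The split]\label{lem:split}
We have $|\cI|=o_P(d)$,
$(\A'\A)^{-1/2}\A_\cI'\A_\cI(\A'\A)^{-1/2}=\eta(\I_r+o_P(1))$ and
$\Delta(\A_\cM)=(1+o_P(1))\Delta(\A)$.
\end{lemma}
\begin{proof}
The first claim holds because $\EE|\cI|=\eta d$. The matrices
$\bL_h=(\A'\A)^{-1/2}\A_{[h]}'\A_{[h]}(\A'\A)^{-1/2}$ sum to $\I_r$. Their sum over the
pilot has mean $\eta\I_r$, and total variance at most
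$\eta\sum_h\|\bL_h\|_F^2\le\eta r\max_h\tr\bL_h=o(\eta^2)$ by (L).

For the last claim, fix $k$ and $\rho\le r$. Let $\M=\A_{(k)}\A_{(k)}'$ if $k\ne1$, and
$\M=\A_{(1)}'\A_{(1)}$ if $k=1$. Removing the pilot replaces $\M$ by $\M-\M_1$, where
$0\preccurlyeq\M_1\preccurlyeq\M$ and $\EE\M_1=\eta\M$. Put $\mu=\tau_\rho(\M)$; the
case $\mu=0$ is immediate. Otherwise let $x=\tr\{(\M+\mu\I)^{-1}\M_1\}$, so that
$\EE x=\eta\sum_j\lambda_j(\M)/\{\lambda_j(\M)+\mu\}\le\eta(\rho+1)$. Every $\bP$ of
rank $\rho$ satisfies
\[
\tr(\bP^\perp\M_1)\le x\,\|\bP^\perp(\M+\mu\I)\bP^\perp\|\le2x\tr(\bP^\perp\M).
\]
Hence $(1-2x)\mu\le\tau_\rho(\M-\M_1)\le\mu$, and $x=o_P(1)$.
\end{proof}

\begin{lemma}[The factors]\label{lem:factor}
For some random orthogonal $r\times r$ matrix $\bO$:
\begin{itemize}
\item[(a)] $\|\wh\F-T^{-1/2}\F\bO\|_F=o_P(1)$ and $\|\U-T^{-1/2}\F\bO\|_F=o_P(1)$;
\item[(b)] $\|\bPi^\perp(\F\A'+\G\B')\|_F^2=O_P(\sqrt{dT}+\ell T)$;
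\item[(c)] $\|\B\G'\U\|_F^2=O_P(1+b^4T\ell/\lambda)$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $\gamma=T\eta\lambda$ and $\varepsilon=\ell(\sqrt{dT}+T)$. By (R),
$\varepsilon/\gamma=O(\ell^{-2})$. By Lemma~\ref{lem:split},
$\bSi:=\A_\cI'\A_\cI\succcurlyeq(\eta/2)\A'\A$. Define
\[
\Q=\A_\cI\bSi^{-1/2},\quad\wt\E=\B_\cI\G'+\E_\cI,\quad
\wt\F=\F+\wt\E'\Q\bSi^{-1/2},\quad\bPh=T^{-1/2}[\wt\F,\J\wt\F].
\]
Then $\Y_\cI'\Y_\cI=\wt\F\bSi\wt\F'+\wt\E'(\I-\Q\Q')\wt\E$. Therefore
\begin{equation}\label{eq:H}
\bH=T\bPh\diag(\bSi,-\bSi)\bPh'+\N,
\end{equation}
where $\N=\M-\J\M\J$ and $\M=\wt\E'(\I-\Q\Q')\wt\E-\sum_{i\in\cI}\bGa_i$. Taking
expectations shows that $\|\wt\E'\Q\|_F^2$ and $\|\G\|_F^2$ are $O_P(T)$, and that
$\|\B_\cI'\E_\cI\|_F^2=O_P(b^2T)$. So $\M$ is within $O_P(T)$ of
$\sum_{i\in\cI}(\be_i\be_i'-\bGa_i)$, and Lemma~\ref{lem:conc} gives
$\|\N\|=O_P(\varepsilon)$.

(a) Summability gives $\EE\F'\J\F=O(1)$. By \eqref{eq:reg}, $\F'\F/T\to\I_r$ and
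$\F'\J\F/T\to\mathbf 0$ in probability. Since
$\|\wt\F-\F\|_F^2=O_P(T\ell/\lambda)=o_P(T)$, we get $\bPh'\bPh=\I+o_P(1)$. Let
$\bPh_*=\bPh(\bPh'\bPh)^{-1/2}$ and $\D=\I+(\bPh-\bPh_*)\bPh_*'$, so that
$\D\bPh_*=\bPh$ and $\|\D-\I\|=o_P(1)$. The leading eigenspace of
$T\bPh_*\diag(\bSi,-\bSi)\bPh_*'$ is spanned by the first $r$ columns of $\bPh_*$.
Lemma~\ref{lem:pert}(a) now proves the claim for $\wh\F$. The inequalities of Ostrowski
and Weyl also give $\lambda_r(\bH)\ge\gamma/4$ and $\lambda_{r+1}(\bH)\le\|\N\|$.

Let $\F^\circ$ be $\F$ with its last $m$ rows set to zero, so that
$\|\F-\F^\circ\|_F^2=O_P(m)=o_P(T)$. Symmetrisation and the sub-Gaussian maximal
inequality give, for each lag $w$,
\[
\EE\max_{h\in[T]}\Big\|\sum_{t\le T-m}\bx_{t-w}e^{2\pi\mathrm iht/T}\Big\|\le C\sqrt{T\log T}.
\]
Summing against $\|\bm\Psi_w\|$ shows that $T^{-1/2}\F^\circ\bO\in\cU$ with probability
tending to one. Projection onto $\cU$ is non-expansive, which proves the claim for
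$\U$.

(b) As $\J\bH\J=-\bH$, the columns of $\J\wh\F$ are also eigenvectors of $\bH$. Hence
$\bPi^\perp\bH\bPi=\mathbf 0$, and \eqref{eq:H} gives
\[
T\,\big\{\bPi^\perp\bPh\diag(\bSi^{1/2},\bSi^{1/2})\big\}
\big\{\diag(\bSi^{1/2},-\bSi^{1/2})\bPh'\bPi\big\}=-\bPi^\perp\N\bPi .
\]
By (a), $\|\bPi-\bPh\bPh'\|=o_P(1)$. The second matrix in braces therefore has full row
rank, with smallest singular value at least $c\sqrt{\eta\lambda}$. It follows that
$\|\bPi^\perp\wt\F\bSi^{1/2}\|_F^2=O_P(\varepsilon^2/\gamma)$. Finally,
\[
\|\bPi^\perp\F\A'\|_F^2\le2\ell\|\bPi^\perp\F\bSi^{1/2}\|_F^2
=O_P(\ell\varepsilon^2/\gamma+\ell T)=O_P(\sqrt{dT}+\ell T),
\]
and $\|\G\B'\|_F^2=O_P(T)$.

(c) Use a superscript $0$ for quantities computed with $\B$ replaced by $\mathbf 0$.
These are independent of $\G$, and all bounds above apply to them. From the
definitions,
\[
\|\bPh-\bPh^0\|=O_P(b\sqrt{\ell/\lambda}),\qquad\|\N-\N^0\|=O_P(bT).
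\]
Take $\D=\I+(\bPh-\bPh^0)(\bPh^{0\prime}\bPh^0)^{-1}\bPh^{0\prime}$. Then
$\bH=\D\bH^0\D'+(\N-\D\N^0\D')$, and the last term is
$O_P(bT+\varepsilon\|\D-\I\|)$. By Lemma~\ref{lem:pert}(a),
$\|\wh\F-\wh\F^0\bO_1\|_F=O_P(b\sqrt{\ell/\lambda})$ for some orthogonal $\bO_1$.
Projection onto $\cU$ commutes with right multiplication by $\bO_1$, so the same bound
holds for $\|\U-\U^0\bO_1\|_F$. Since $\mathbf 0\in\cU$, we have
$\|\U^0\|_F^2\le r$, and independence gives $\|\G'\U^0\|_F=O_P(1)$. Thus
$\|\G'\U\|_F=O_P(1+b\sqrt{T\ell/\lambda})$.
\end{proof}

Let $\cG$ be generated by the split, $\F$, $\G$ and $\E_\cI$. From now on, moments are
conditional on $\cG$ unless stated otherwise. Write
\[
\X=\bS+\Z,\qquad\bS=(\A_\cM\F'+\B_\cM\G')\U,\qquad\Z=\E_\cM\U .
\]
The matrices $\bS,\U,\W_{jl}$ are $\cG$-measurable. Given $\cG$, $\operatorname{vec}\Z$
is regular, and the rows of $\Z$ are independent with covariances
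$\bOm_i=\U'\bGa_i\U$. Let $\bXi,\bXi^*$ be defined as $\wh\bXi,\wh\bXi^*$, with
$\bOm_i$ in place of $\wh\bOm_i$.

\begin{lemma}[The noise covariances]\label{lem:cov}
With probability tending to one, \eqref{eq:unbiased} has a unique solution. For every
mode, $\|\wh\bXi-\bXi\|_F$, $\|\wh\bXi^*-\bXi^*\|_F$ and $\tr(\wh\bXi-\bXi)$ are
$o_P(\sqrt d)$. Both $\wh\nu^2$ and $2\sum_{i\in\cM}\|\bOm_i\|_F^2$ equal
$\nu^2+o_P(d)$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:incoh}
\sup_{\bTh\in\cT,\ \|\bTh\|_F=1}\|\bTh\bPi\|_F=o_P(1).
\end{equation}
By Lemma~\ref{lem:factor}(a) and $\J\bTh\J=\bTh$, it suffices to prove this with
$\bPi$ replaced by $\mathbf f/\sqrt T$, for each column $\mathbf f$ of $\F$. Let
$\bTh^{(0)},\dots,\bTh^{(T-1)}$ be the orthonormal basis of $\cT$ with $\bTh^{(h)}$
supported on the diagonals $\pm h$. Then $\|\bTh^{(h)}\|^2\le2/(T-h)$. The squared
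supremum is $\|\M\|$, where $M_{hh'}=\mathbf f'\bTh^{(h)}\bTh^{(h')}\mathbf f/T$.
Unconditionally, \eqref{eq:reg} gives $\EE\M\preccurlyeq(C/T)\I$ and
\[
\EE\|\M-\EE\M\|_F^2\le CT^{-2}\sum_{h,h'}\|\bTh^{(h)}\|^2=O(\log T/T).
\]
This proves \eqref{eq:incoh}.

Fix $j,l$ and drop them from the subscripts of the weights. The last $m$ rows of $\U$
vanish, so $\langle\overline\W,\bTh\rangle=\bu_j'\bTh\bu_l$ on $\cT$. Hence
\eqref{eq:unbiased} reads
\[
\langle\bPi^\perp\bTh_{jl}\bPi^\perp,\bTh\rangle
=\langle\overline\W-\bPi^\perp\overline\W\bPi^\perp,\bTh\rangle,\qquad\bTh\in\cT .
\]
By \eqref{eq:incoh}, the bilinear form on the left is at least $\|\bTh\|_F^2/2$ on the
diagonal. There is thus a unique solution, and
$\|\bTh_{jl}\|_F\le2\|\overline\W-\bPi^\perp\overline\W\bPi^\perp\|_F\le C\|\overline\W\|$,
because $\bPi$ has rank at most $2r$. The sum of $\bu_j^{[h]}\bu_j^{[h]\prime}$ over
all $T$ cyclic shifts is circulant, with eigenvalues at most $\log^2T$ by the
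definition of $\cU$. Cauchy--Schwarz then gives $\|\overline\W\|\le\log^2T/m$.
Consequently
\[
\|\W\|\le C\log^3T/T,\qquad\|\W\|_F^2\le C\log^6T/T .
\]

Put $\bm\mu_i=\bPi^\perp(\F\A_{i\cdot}+\G\B_{i\cdot})$. By \eqref{eq:unbiased},
\[
(\wh\bOm_i-\bOm_i)_{jl}=\big\{\be_i'\W\be_i-\langle\W,\bGa_i\rangle+2\bm\mu_i'\W\be_i\big\}+\bm\mu_i'\W\bm\mu_i .
\]
The terms in braces are centred and independent over $i$. By
Lemma~\ref{lem:factor}(b), their variances sum to at most
$Cd\|\W\|_F^2+C\|\W\|^2\sum_i\|\bm\mu_i\|^2=o_P(d)$. The remaining terms satisfy
\[
\sum_i|\bm\mu_i'\W\bm\mu_i|=O_P\big\{(\sqrt{d/T}+\ell)\log^3T\big\}=o_P(\sqrt d).
\]
Each triple $(i,j,l)$ contributes to at most one entry of $\wh\bXi$ and one of
$\wh\bXi^*$. This proves the three bounds, and also
$\sum_i\|\wh\bOm_i-\bOm_i\|_F^2=o_P(d)$.

Lemma~\ref{lem:factor}(a) gives $\max_i\|\bOm_i-\bO'\F'\bGa_i\F\bO/T\|=o_P(1)$.
Unconditionally, $\EE\|\F'\bGa_i\F/T-\bOm_i^\circ\|_F^2\le C/T$. As
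$\|\bOm_i^\circ\|\le C$ and $|\cI|=o_P(d)$, the last claim follows.
\end{proof}

\begin{lemma}\label{lem:clt}
Let $\chi:=\|\Z\|_F^2-\sum_{i\in\cM}\tr\bOm_i$. Then $\chi/\nu\to\cN(0,1)$ in
distribution.
\end{lemma}
\begin{proof}
Write $\Z_{i\cdot}=\sum_s\bw_{is}x_{is}$, where
$\bw_{is}=\sum_{t\ge s}\psi_{i,t-s}\U_{t\cdot}$. Then $\sum_s\|\bw_{is}\|^2\le C$. Also
$\max_{i,s}\|\bw_{is}\|\le C\max_t\|\U_{t\cdot}\|=o_P(1)$, by Lemma~\ref{lem:factor}(a)
and the fourth moments of $\mathbf f_t$. The diagonal part
$\sum_{i,s}\|\bw_{is}\|^2(x_{is}^2-1)$ of $\chi$ therefore has variance $o_P(d)$. The
rest is the sum of the independent centred variables
$\sum_{s\ne s'}\bw_{is}'\bw_{is'}x_{is}x_{is'}$. Their variances are
$2\|\bOm_i\|_F^2-2\sum_s\|\bw_{is}\|^4$, which sum to $\nu^2+o_P(d)$. Their fourth
moments are bounded, by two applications of Burkholder's inequality. Lyapunov's
theorem applies conditionally on $\cG$, in view of (V).
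\end{proof}

\begin{lemma}[The trailing eigenvalues]\label{lem:rank}
For $\pi\in\cR$, put $\bar\delta=\max_k\delta_{k,\pi_k}(\bS)$. Then
\[
\max_kR_{k,\pi_k}=(1+o_P(1))\bar\delta+\chi+o_P(\sqrt d).
\]
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:split} and~\ref{lem:factor}(a), and since
$\|\B\G'\U\|_F^2=O_P(T)$, we have $\sigma_r^2(\bS)\ge s^2:=T\lambda/2$. By (R),
\begin{equation}\label{eq:snr}
\ell^2d^{1/4}/s=O(T^{-1/4}).
\end{equation}
Fix $k$, and put $\rho=\pi_k$ and $\delta=\delta_{k,\rho}(\bS)$. Unfold $\bS$ and $\Z$
as in Step 4, keeping their names, so that $\C=\bS+\Z$ is $q\times p$ with $q\le p$.
Then $pq=O(d)$, $q=O(\sqrt d)$, and $p=o(d)$ because $q\to\infty$. Moreover
$\bXi=\EE\Z\Z'$ and $\bXi^*=\EE\Z'\Z$, with $\|\bXi\|\le Cp$ and $\|\bXi^*\|\le Cq$. In
either orientation, $\Z$ consists of independent blocks of at most $r$ columns.
Lemmas~\ref{lem:conc} and~\ref{lem:cov} give
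\begin{equation}\label{eq:gram}
\|\Z\Z'-\wh\bXi\|=O_P(\ell\sqrt d),\qquad\tr(\Z\Z'-\wh\bXi)=\chi+o_P(\sqrt d).
\end{equation}
Write $\bS=\bS_0+\bS_1$, where $\bS_0$ is the best rank-$\rho$ approximation, with left
and right singular vectors $\U_0,\V_0$. Then $\|\bS_1\|_F^2=\delta$, and
\eqref{eq:reg} gives
\begin{equation}\label{eq:lin}
\|\Z\V_0\|_F^2=O_P(q),\qquad\|\Z\bS_1'\|_F^2=O_P(q\delta),\qquad
\langle\bS_1,\Z\rangle=O_P(\sqrt\delta).
\end{equation}
We distinguish two $\cG$-measurable cases.

\emph{Case 1: $\bar\delta>\ell^2\sqrt d$.} For $\bP$ of rank $\rho$, put
$x=\|\bP^\perp\bS\|_F\ge\sqrt\delta$. By \eqref{eq:lin}, uniformly in $\bP$,
\[
\langle\bP^\perp\bS,\Z\rangle=\langle\bP^\perp\bS\V_0,\Z\V_0\rangle
+\langle\bS_1,\Z\rangle-\tr(\bP\Z\bS_1')=O_P(\sqrt q)\,x .
\]
With \eqref{eq:gram}, this gives
$\tr\{\bP^\perp(\C\C'-\wh\bXi)\}=x^2+O_P(\sqrt q)\,x+O_P(\ell\sqrt d)$, uniformly in
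$\bP$. Minimise over $\bP$, and note that $\|\wh\bXi^*\|=O_P(\sqrt d)$. We obtain
\[
R_{k,\rho}=\delta+O_P(\sqrt{q\delta}+\ell\sqrt d)=\delta+o_P(\bar\delta).
\]
As $\chi=O_P(\sqrt d)=o_P(\bar\delta)$, the claim follows.

\emph{Case 2: $\bar\delta\le\ell^2\sqrt d$.} Apply \eqref{eq:hosvd} to the original
$\bS$, using the leading projector of rank $\pi_l$ on each mode $l\ne k$, and of rank
$\rho-1$ on mode $k$. Their product has rank less than $r$, so
$s^2\le K\bar\delta+\sigma_\rho^2(\bS_0)$. By \eqref{eq:snr},
$\sigma_\rho^2(\bS_0)\ge s^2/2$. Now write $\C\C'-\wh\bXi=\bL+\N$, where
\[
\bL=\C\V_0\V_0'\C',\qquad
\N=\bS_1\bS_1'+\bS_1\Z'+\Z\bS_1'+(\Z\Z'-\wh\bXi)-\Z\V_0\V_0'\Z' .
\]
By \eqref{eq:gram} and \eqref{eq:lin}, $\|\N\|=O_P(\ell^2\sqrt d)$. Since
$\C\V_0=\bS_0\V_0+\Z\V_0$ and $q=o(s^2)$, we have $\lambda_\rho(\bL)\ge s^2/4$.
Lemma~\ref{lem:pert}(c) gives $\|\bP_L-\U_0\U_0'\|=O_P(d^{1/4}/s)$.
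Lemma~\ref{lem:pert}(b) then yields
\[
\tau_\rho(\C\C'-\wh\bXi)=\tr\N-\tr(\U_0'\N\U_0)+O_P\big(\ell^2d^{3/4}/s+\ell^4d/s^2\big),
\]
and the remainder is $o_P(\sqrt d)$ by \eqref{eq:snr}. Because
$\U_0'\bS_1=\mathbf 0$, \eqref{eq:reg} and Lemma~\ref{lem:cov} give
\[
\tr(\U_0'\N\U_0)=\tr\{\U_0'(\Z\Z'-\wh\bXi)\U_0\}-\|\U_0'\Z\V_0\|_F^2
=O_P(\sqrt p)+o_P(\sqrt d)=o_P(\sqrt d).
\]
Also $\|\Z\V_0\|_F^2=\tr(\V_0'\bXi^*\V_0)+O_P(\sqrt q)$, so that
\[
\tr\N=\delta+\chi-\tr(\V_0'\bXi^*\V_0)+o_P(\sqrt d).
\]
It remains to check that the correction term cancels the trace on the right. We have
$\|\C-\bS_0\|=O_P(\sqrt p+\ell d^{1/4})$. By Lemmas~\ref{lem:pert}(c)
and~\ref{lem:cov},
\[
\tr(\wh\V'\wh\bXi^*\wh\V)-\tr(\V_0'\bXi^*\V_0)
=O_P\big\{q(\sqrt p+\ell d^{1/4})/s\big\}+o_P(\sqrt d)=o_P(\sqrt d),
\]
using $q\sqrt p=O(d^{3/4})$ and \eqref{eq:snr}. Hence
$R_{k,\rho}=\delta+\chi+o_P(\sqrt d)$ for every $k$, with the same $\chi$.
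\end{proof}

\subsection{Proofs of theorems}
\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
Consistency of $\wh\nu$ follows from Lemma~\ref{lem:cov} and (V). Since $\cR$ is
finite, Lemma~\ref{lem:rank} gives
\[
T\wh\Delta^2=(1+o_P(1))\Delta^2(\bS)+\chi+o_P(\sqrt d).
\]
Take $\zeta=\chi/\nu$ and use Lemma~\ref{lem:clt}. By Lemma~\ref{lem:factor}(a), all
singular values of $\F'\U$ are $\sqrt T(1+o_P(1))$. Right multiplication by $\F'\U$
thus multiplies every singular value of every unfolding by $\sqrt T(1+o_P(1))$,
uniformly. With Lemma~\ref{lem:split}, this gives
$\Delta(\A_\cM\F'\U)=(1+o_P(1))\sqrt T\Delta$. The Lipschitz property shows that
$\Delta(\bS)$ differs from this by at most $\|\B\G'\U\|_F$, which
Lemma~\ref{lem:factor}(c) bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
(a) Under (B), $\xi^2=o_P(\sqrt d)$. Passing to a subsequence, assume
$T\Delta^2/\nu\to\theta\in[0,\infty]$. By Theorem~\ref{thm:expansion},
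$T\wh\Delta^2/\wh\nu$ converges to $\cN(\theta,1)$ if $\theta<\infty$, and to infinity
in probability otherwise.

(b) Here $\xi^2$ and $\nu\zeta$ are $o_P(T\kappa)$, and $\sqrt d=o(T\kappa)$. So
$\wh\Delta^2=(1+o_P(1))\Delta^2+o_P(\kappa)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:CL}]
Assumptions (F) and (E) are immediate, with $\B$ the Kronecker product of the noise
loading matrices. We have $\bOm_i^\circ=\sigma_i^2\omega_n\I_r$, where
$\omega_n\to\int s_fs_\epsilon=\|a_f*a_\epsilon\|_2^2$. This limit is positive, because
the convolution of two non-zero one-sided sequences is non-zero. So (V) holds. The
strength assumptions give $\lambda\ge d^{1/2+c}$ for large $d$, which implies (R) and
(B) for any sample size $n\le d$. Under the null, $\A=\A_K\otimes\dots\otimes\A_1$. The
quantity in (L) is then at most
$r\max_h\|\A_{1,h\cdot}\|^2/\lambda_{\min}(\A_1'\A_1)=O(d_1^{-1/2})$, and
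$d_1\ge d^{1/K}$. Apply Theorem~\ref{thm:power}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(a) Put $\kappa=2\theta/\nu_*$. Let $\A=\A_0+\D$, where the rows of $\D$ are
independent with $\D_{i\cdot}\sim\cN(\mathbf 0,\kappa\bOm_i^{*2}/T)$. Then
$T\|\D\|_F^2/\nu_*\to\theta$ in probability. Gaussian comparison gives
$\|\D_{(k)}\|^2=O_P\{\kappa(d_k+\dmk)/T\}=o_P(\|\D\|_F^2)$. Each unfolding of $\A_0$
has rank at most $r$, so
\[
\|\D\|_F^2-2r\max_k\|\D_{(k)}\|^2\le\Delta^2(\A)\le\|\D\|_F^2 .
\]
By (R), $\|\D\|_F^2/\lambda=O_P(\ell^{-4})$, which preserves (L) and the strength.
Thus $\A$ has the stated properties on a set of prior probability tending to one. It
suffices to bound the power averaged over the prior.

Reveal $\F$ and $\G$, which can only help a test. Put $\bL_i=\F'\bGa_i^{-1}\F/T$. The
likelihood ratio of the mixture to the null is then that of the vectors
\[
\bw_i=(T\bL_i)^{-1/2}\F'\bGa_i^{-1}(\Y_{i\cdot}-\F\A_{0,i\cdot}-\G\B_{i\cdot}).
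\]
These are conditionally independent. Their law is $\cN(\mathbf 0,\I)$ under the null
and $\cN(\mathbf 0,\I+\kappa\M_i)$ under the mixture, where
$\M_i=\bL_i^{1/2}\bOm_i^{*2}\bL_i^{1/2}$. We have $\max_i\|\bL_i\|=O_P(1)$, and
unconditionally $\EE\|\bL_i-\bOm_i^{*-1}\|_F^2\le C/T$. Hence
$\kappa\max_i\|\M_i\|=o_P(1)$ and $\kappa^2\sum_i\|\M_i\|_F^2/2\to\theta^2$ in
probability. With $\mu_j$ the $rd$ eigenvalues of the matrices $\kappa\M_i$, the log
likelihood ratio has the conditional null law of
\[
\frac12\sum_j\Big\{\frac{\mu_j}{1+\mu_j}N_j^2-\log(1+\mu_j)\Big\},
\]
where the $N_j$ are independent $\cN(0,1)$. By Taylor expansion and Lyapunov's theorem,
it converges to $\cN(-\theta^2/2,\theta^2)$. The Neyman--Pearson lemma and Le Cam's
third lemma bound the limiting average power by $\Phi(\theta-z_\alpha)$.

(b) For each $k$, take orthogonal unit vectors $\bu_k,\bw_k\in\RR^{d_k}$ with entries
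$O(d_k^{-1/2})$. Let $\A_0=\sqrt\lambda\bigotimes_k\bw_k$ and
$\B_0=(b/2)\bigotimes_k\bu_k$. With $\sin\phi=b/(2\sqrt\lambda)$, set
\[
\A_1=\A_0\cos\phi+\B_0\sin\phi,\qquad\B_1=\B_0\cos\phi-\A_0\sin\phi .
\]
Then $\A_1\A_1'+\B_1\B_1'=\A_0\A_0'+\B_0\B_0'$, so the two Gaussian laws agree. Also
$\|\B_1\|_F^2\le b^2/2$. Every unfolding of $\A_1$ has squared singular values
$\lambda-b^2/4$ and $b^4/(16\lambda)$, of which the second is smaller. The normalised
entries of $\A_0$ and $\A_1$ are $O(d^{-1/2})$, which gives (L).

(c) Let $\A=\sqrt\lambda\,\bw$, with $\bw$ uniform on $\{\pm d^{-1/2}\}^d$. Condition
the factor path $\mathbf f\in\RR^T$ on $\|\mathbf f\|^2\le2T$; this changes the law by
$o(1)$ in total variation. With tildes denoting independent copies, the second moment
of the likelihood ratio of this mixture to pure noise is
\[
\EE\exp\big(\lambda\,\bw'\wt\bw\;\mathbf f'\wt{\mathbf f}\big)
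\le\EE\exp\big\{\lambda^2(\mathbf f'\wt{\mathbf f})^2/(2d)\big\}
\le(1+o(1))(1-2T\lambda^2/d)^{-1/2}.
\]
If $\lambda=o(\sqrt{d/T})$, the mixture is therefore within $o(1)$ of pure noise in
total variation. Lemma~\ref{lem:conc}, applied to the shorter side of each unfolding,
gives $\max_k\|\bw_{(k)}\|=o_P(1)$. Hence $\Delta^2(\A)/\lambda\to1$ in prior
probability, which proves the last claim. For the first, take also the null mixture
$\A=\sqrt{\lambda/d}\,\mathbf 1\otimes\mathbf s$, with $\mathbf s$ uniform on
$\{\pm1\}^{d_1}$. The same calculation applies with $d_1$ in place of $d$. If
$\lambda=o(\sqrt{d_1/T})$, the two mixtures are thus within $o(1)$ of each other.
Choose $\A_0$ with rejection probability at least its prior average. Choose $\A_1$,
among the loadings with $\Delta^2/\lambda\to1$, with rejection probability at most its
prior average plus $o(1)$.
\end{proof}

\end{document}
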